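\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper,width=150mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Focusing energy-critical NLS on waveguides]{The sharp scattering threshold for the focusing energy-critical NLS on waveguide manifolds}
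\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the focusing energy-critical nonlinear Schr\"odinger equation on $\R^m\times\M$, where $\M$ is an arbitrary closed manifold of dimension one or two. In higher compact dimensions even small solutions fail to scatter. Below the least energy of a function with vanishing semivirial, we prove that a solution scatters if and only if its semivirial is positive. The threshold is optimal. The result holds in every total dimension $d\ge3$ and was previously known on $\R^3\times\T$.

When $\M$ is a surface, the equation is mass-critical and energy-critical at once. We define its large-scale resonant system for non-algebraic powers and arbitrary metrics, and prove scattering for this system below the same threshold. The proof counts concentration bubbles through weak limits and needs no stability theory.
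\end{abstract}

\maketitle

\section{Introduction and main results}
This paper concerns the focusing energy-critical nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
(i\pt_t+\Delta_{x,y})u=-|u|^{\alpha}u,\qquad \alpha=\tfrac{4}{d-2},
\end{equation}
on $X=\R^m_x\times\M_y$. Here $\M$ is a closed connected Riemannian manifold of dimension $n\in\{1,2\}$, and $d=m+n\ge3$. The mass, the energy and the semivirial are
\[
M(u)=\|u\|_2^2,\quad E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac{1}{\alpha+2}\|u\|_{\alpha+2}^{\alpha+2},\quad
K(u)=\|\nabla_xu\|_2^2-\tfrac md\|u\|_{\alpha+2}^{\alpha+2}.
\]
For $c>0$ set
\[
E_c:=\inf\{E(\phi):\phi\in H^1(X),\ 0<M(\phi)\le c,\ K(\phi)=0\}.
\]
Let $W$ be the Aubin--Talenti solution on $\R^d$, and let $Q$ be the ground state of $\Delta Q-Q+Q^{1+4/m}=0$ on $\R^m$. Our result is the following.

\begin{theorem}\label{main}
Let $u_0\in H^1(X)$, $c=M(u_0)>0$ and $E(u_0)<E_c$. Then $K(u_0)\ne0$, and the solution $u$ of \eqref{nls} with $u(0)=u_0$ behaves as follows.
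\begin{itemize}
\item[(i)] If $K(u_0)>0$, then $u$ is global and there are $\phi^\pm\in H^1(X)$ with
\[\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_{x,y}}\phi^\pm\|_{H^1(X)}=0.\]
\item[(ii)] If $K(u_0)<0$, then $u$ scatters in neither time direction. If also $|x|u_0\in L^2$, it blows up in finite time in both directions.
\end{itemize}
Moreover, the threshold has these properties.
\begin{itemize}
\item[(iii)] $E_c\le E(W)$. If $n=1$, then $E_c>0$ for all $c$. If $n=2$, then $E_c>0$ exactly when $c<|\M|\,\|Q\|_2^2$.
\item[(iv)] For every $\ve>0$ there is a datum with $M\le c$, $K>0$ and $E<E_c+\ve$ whose solution blows up in finite time.
\end{itemize}
\end{theorem}

\subsubsection*{Background and motivation}
Small data scattering on product spaces goes back to Tzvetkov and Visciglia \cite{TV}. Hani and Pausader \cite{HP} treated the defocusing quintic equation on $\R\times\T^2$, which is mass-critical in $x$ and energy-critical in $(x,y)$. They found that its large-scale solutions follow a resonant system, and reduced large data scattering to the same question for that system. Algebraic resonant systems on tori were then analysed in \cite{CGZ,YZ}, among other works.

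For the focusing equation, Luo introduced thresholds defined by the vanishing of the semivirial. He proved sharp scattering results on $\R^m\times\T$ for intercritical powers \cite{Lint} and, in the energy-critical case, on $\R^3\times\T$ \cite{Lcrit}. The case $\R^2\times\T$ was known to hinge on the three-dimensional Euclidean problem; see \cite{Lcrit,CW}. For the cubic equation on $\R^2\times\T$ see \cite{Lcub,CGHY}.

Our starting point is \cite{L}, where small data scattering in critical spaces on $\R^m\times\T^n$ is proved for non-algebraic powers $\alpha>4/m$. That paper raises the large data energy-critical problem. It expects the case $n=1$ to be within reach of Kwak's method \cite{Kw} and the semivirial geometry. It singles out $n=2$, where $\alpha=4/m$, as a major obstacle, because neither a small data theory nor a definition of the resonant system was available. Theorem \ref{main} settles both cases for the focusing equation. We know of no earlier large data scattering theorem for \eqref{nls} with $n=2$ or with $d\ge5$.

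\subsubsection*{Challenges and strategies}
The first difficulty is that $H^1(\M)\not\subset L^\infty(\M)$ when $n=2$. We show that free waves nevertheless lie in $L^{2+4/m}_{t,x}L^\infty_y$, on any surface. The proof combines Tao's bilinear estimate \cite{Tao}, the semiclassical estimates of \cite{BGT}, and a broad--narrow splitting in the style of \cite{BG}. The local theory then follows from H\"older's inequality.

The second difficulty is the poor stability theory for small $\alpha$. We use the minimal counterexample scheme of Kenig and Merle \cite{KM}, but, like Kwak \cite{Kw}, we work with weak limits of the nonlinear solutions themselves. Each time interval of fixed Strichartz size carries a bubble. Bessel's inequality and the spacetime bounds for the limit equations restrict how many bubbles there can be.

The third difficulty is the resonant system. We define it by averaging over the closure of the group $e^{i\tau\Delta_y}$; compare \cite{BCM}. The outline of its analysis is Dodson's \cite{D1,D2}: long-time estimates, a truncated interaction virial identity, and a flattened frequency scale. We control high frequencies in a norm weighted by the potential and its translates. The required bilinear estimate, a relative of those in \cite{PV}, uses only the transport of mass. This matters because the density $\|u\|_{H^1_y}^2$ has no useful momentum law. Truncation errors are handled by a commutator of Constantin--E--Titi type \cite{CET}. Translated bilinear norms and local conservation laws for the forced high-frequency wave are also used by Wang \cite{Wang} for finite cubic systems on $\R^2$.

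\subsubsection*{Some final remarks}
\begin{remark}
The restriction $n\le2$ is necessary. If $n\ge3$, then $\alpha<4/m$, and there are standing waves independent of $y$ with arbitrarily small $H^1$ norm.
\end{remark}

\begin{remark}
We use the Euclidean scattering theorem below $W$ as a black box (Theorem \ref{euclid}). For $d=3$, and only then, this is the recent preprint \cite{SZ}.
\end{remark}

\begin{remark}
We do not decide whether $E_c$ is attained, nor whether blow-up in (ii) occurs in finite time when the variance is infinite.
\end{remark}

\section{Notation}
We write $F(z)=|z|^\alpha z$ and
\[
p=2+\tfrac4m,\qquad q=\tfrac{\alpha(m+2)}2,\qquad r=2\alpha+2 .
\]
If $n=2$, then $p=q=\alpha+2$. If $n=1$, then $q>p$. We also use the quadratic form
\[
H(u):=E(u)-\tfrac{d-2}{2m}K(u)=\tfrac12\|\nabla_yu\|_2^2+\tfrac{2-n}{2m}\|\nabla_xu\|_2^2 .
\]
The functionals $E,K,H$ are given by the same formulas on $\R^d=\R^m\times\R^n$.

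\subsubsection*{Function spaces}
The norm and inner product of $H^\sigma(\M)$ are $|\cdot|_\sigma$ and $\la\cdot,\cdot\ra_\sigma$. Let $(e_j)$ be a real orthonormal eigenbasis of $\Delta_y$, ordered by eigenvalue. Put $\cH=L^2_xH^1_y$ and, on a time interval $I$,
\[
\|u\|_{S}=\|u\|_{L^q_{t,x}L^\infty_y},\qquad \|u\|_{S^1}=\|(u,\nabla u)\|_{L^p_{t,x}L^2_y},\qquad \|f\|_{N^1}=\|(f,\nabla f)\|_{L^{p'}_{t,x}L^2_y}.
\]

\subsubsection*{Littlewood--Paley projectors}
Fix a smooth radial $\varphi$ with values in $[0,1]$, equal to $1$ on the unit ball and supported in the ball of radius $2$. For dyadic $N\ge1$ let $P_{\le N}=\varphi(D_x/N)\varphi(\sqrt{-\Delta_y}/N)$, $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$. Their kernels are $O(N^d(1+N\,\mathrm{dist})^{-k})$ for every $k$.

\subsubsection*{Symmetries}
The transformation $\cT=\cT(N,\xi,t_0,x_0)$ is
\[
\cT v(t,x)=N^{-\frac m2}e^{-i\xi\cdot x/N-i|\xi|^2t/N^2}\,v\big(t_0+tN^{-2},\,x_0+xN^{-1}+2\xi tN^{-2}\big).
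\]
A \emph{free wave} is a solution of the linear equation attached to the problem at hand. To \emph{transplant} $\psi\in C_c^\infty(\R^d)$ at scale $N$ is to form $N^{(d-2)/2}\psi(N(x-x_0),N\exp_{y_0}^{-1}y)$. As $N\to\infty$, its mass tends to $0$, while $E,K,H$ tend to their values at $\psi$.

\section{Some preliminary tools}

\subsection{Strichartz estimates}
The Euclidean Strichartz estimates \cite{KT} hold for functions with values in a Hilbert space. In particular, $\|e^{it\Delta}f\|_{L^p_{t,x}L^2_y}\lesssim\|f\|_2$, as in \cite{TV}. We need two further known estimates.

First, let $s>\frac{m+3}{m+1}$, and let $\hat f,\hat g$ be supported in cubes of $\R^m$ of side $L$ at distance $\sim L$. By \cite{Tao} (the case $m=1$ is elementary),
\begin{equation}\label{tao}
\big\|\,|e^{it\Delta_x}f|_0\,|e^{it\Delta_x}g|_0\big\|_{L^s_{t,x}}\lesssim L^{m-\frac{m+2}s}\|f\|_2\|g\|_2 .
\end{equation}
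The $L^2_y$-valued form follows from the scalar one by pairing $f$ and $g$ with independent Gaussian vectors.

Second, let $n=2$ and $2<s<\infty$. By the semiclassical estimates of \cite{BGT} and Bernstein's inequality,
\begin{equation}\label{bgt}
\|e^{it\Delta_y}\phi\|_{L^s_t(J)L^\infty_y}\lesssim N^{1-\frac2s}|\phi|_0\qquad\text{if }|J|\le N^{-1}\text{ and }\phi\text{ has frequencies }\le 2N .
\end{equation}

Let $z$ be a free wave, $I$ an interval and $\gamma>0$. A \emph{$\gamma$-bubble of $z$ in $I$} consists of a scale $N$ and a time $t_0$ with $I'=[t_0-\gamma N^{-2},t_0+\gamma N^{-2}]\subset I$, together with one of the following.
\begin{itemize}
\item \emph{Point bubble:} $N\ge1$, and a ball $B\subset X$ of radius $(\gamma N)^{-1}$ with $\|z(t)\|_{L^2(B)}\ge\gamma/N$ for $t\in I'$.
\item \emph{Flat bubble} (only if $n=2$): $\xi,x_0$ and $j\le1/\gamma$ with $|\la\cT z(t),e^{-|x|^2}e_j\ra_{L^2}|\ge\gamma$ for $|t|\le\gamma$, where $\cT=\cT(N,\xi,t_0,x_0)$.
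\end{itemize}
By H\"older's inequality, a point bubble gives $\|z\|_{S(I)},\|z\|_{L^r(I\times X)}\gtrsim_\gamma1$. A flat bubble gives $\|z\|_{S(I)}\gtrsim\|z\|_{L^p_{t,x}L^2_y(I)}\gtrsim_\gamma1$.

\begin{lemma}\label{flat}
Let $n=2$ and $z=e^{it\Delta_x}f$, with $\|f\|_{\cH}\le A$ and $\|z\|_{L^p_{t,x}L^2_y(I)}\ge\eta$. Then $z$ has a flat $\gamma$-bubble in $I$, with $\gamma=\gamma(\eta,A)$.
\end{lemma}

\begin{proof}
The high modes in $y$ contribute little, so we may replace $z$ by one coefficient $\la z,e_j\ra_0$ with $j$ bounded. Suppose that scalar waves $z_\nu$ on intervals $I_\nu$ violate the claim with $\gamma=1/\nu$. The $L^2$ profile decomposition \cite{MV,CK,BV} writes $z_\nu$, along a subsequence, as a sum of terms $\cT_\nu^{-1}e^{it\Delta}\phi$, where $\cT_\nu z_\nu(0)\rightharpoonup\phi$, and a remainder that is arbitrarily small in $L^p_{t,x}$. Since $\|z_\nu\|_{L^p(I_\nu)}\gtrsim1$, there is a profile $\phi\ne0$ for which the rescaled intervals converge to an interval with an interior point $t_*$. Some translated and modulated Gaussian is not orthogonal to $e^{it_*\Delta}\phi$. Weak convergence, which is locally uniform in time, now gives bubbles with a fixed $\gamma$. This is a contradiction.
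\end{proof}

\begin{lemma}\label{str}
Let $z=e^{it\Delta_{x,y}}f$. Then $\|z\|_{S(\R)}\lesssim\|f\|_{H^1}$. If $\|f\|_{H^1}\le A$ and $\|z\|_{S(I)}\ge\eta$, then $z$ has a $\gamma$-bubble in $I$, with $\gamma=\gamma(\eta,A)$.
\end{lemma}

\begin{proof}
Put $a_N(t,x)=\|P_Nz(t,x,\cdot)\|_{L^\infty_y}$ and $\beta_N=N\|P_Nf\|_2$. The Bernstein and Strichartz inequalities give
\begin{equation}\label{bern}
\|a_N\|_{L^s_{t,x}}\lesssim N^{(m+2)(\frac1q-\frac1s)}\beta_N\quad(p\le s\le\infty),\qquad \|a_N\|_{L^\infty_tL^q_x}\lesssim N^{\frac2q}\beta_N .
\end{equation}

\emph{Step 1: a splitting.} Fix $q_0<q$ close to $q$ and let $\sigma=(m+2)(1/q_0-1/q)$. We claim that for $N^{-1/2}\le\kappa\le1$ there are functions $a',a''\ge0$ with
\begin{equation}\label{split}
a_N\le a'+a'',\qquad\|a'\|_{q_0}\lesssim\kappa^{-C}N^{-\sigma}\beta_N,\qquad\|a''\|_q\lesssim\kappa^{2/q}\beta_N .
\end{equation}
If $n=1$, we take $a''=0$ and use \eqref{bern}; no lower bound on $\kappa$ is needed.

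Let $n=2$. Split $P_Nf=\sum f_\square$ according to cubes of side $\kappa N$ in the $x$-frequency, and let $a_\square=\|e^{it\Delta}f_\square\|_{L^\infty_y}$. Comparing every cube with the one that maximizes $a_\square$ at the given point, we get
\[
a_N\le 3^m\max_\square a_\square+C\kappa^{-m}\max_{\square,\square'\text{ not adjacent}}(a_\square a_{\square'})^{1/2}=:a''+a'.
\]
The bound for $a'$ follows from $a_\square\lesssim N|e^{it\Delta_x}f_\square|_0$ and \eqref{tao} with $s=q_0/2$.

To bound $a_\square$, center $\square$ at the origin by a Galilean transformation. Let $v=e^{it\Delta_x}f_\square$ and $\tau=(\kappa N)^{-2}\le N^{-1}$. On an interval $J$ of length $\tau$, the fundamental theorem of calculus and \eqref{bgt} give, for each $x$,
\[
\|e^{it\Delta_y}v(t,x)\|_{L^p_t(J)L^\infty_y}\lesssim N^{1-\frac2p}\tau^{-\frac1p}\big\|\,|v|_0+\tau|\pt_tv|_0\big\|_{L^p_t(J)} .
\]
Sum the $p$-th powers over $J$ and integrate in $x$. Since $\pt_tv=i\Delta_xv$, the Strichartz estimate yields $\|a_\square\|_p\lesssim\kappa^{2/p}N\|f_\square\|_2$. Summing in $\ell^p$ over the cubes proves \eqref{split}.

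\emph{Step 2: summation.} Let $N'\le N$ and $1/q_0+1/q_1=2/q$. By \eqref{bern} and \eqref{split},
\[
\|a_{N'}a_N\|_{q/2}\le\|a_{N'}\|_q\|a''\|_q+\|a_{N'}\|_{q_1}\|a'\|_{q_0}\lesssim\big(\kappa^{2/q}+\kappa^{-C}(N'/N)^\sigma\big)\beta_{N'}\beta_N .
\]
Taking for $\kappa$ a small power of $N'/N$, we find $\|a_{N'}a_N\|_{q/2}\lesssim(N'/N)^{\delta}\beta_{N'}\beta_N$ for some $\delta>0$. Schur's test gives $\|\sum a_N\|_q^2\lesssim\sum\beta_N^2$, which is the first assertion.

\emph{Step 3: concentration.} The same computation shows, for $R\ge2$, that
\[
\eta^2\lesssim R^{-\delta}A^2+\log R\,\big\|\,\|a_N\|_{\ell^2_N}\big\|_{L^q(I)}^2 .
\]
Interpolate $\ell^2$ between $\ell^1$ and $\ell^q$, and use $\sum\|a_N\|_{L^q(I)}^q\lesssim A^2\sup\|a_N\|_{L^q(I)}^{q-2}$. We find $N$ with $\|a_N\|_{L^q(I)}\gtrsim1$, where constants now depend on $\eta$ and $A$. By \eqref{bern}, $|I|\gtrsim N^{-2}$.

Fix $\kappa$ so small that the bound for $2a''$ in \eqref{split} is at most half of this lower bound. If $n=2$ and $N<\kappa^{-2}$, Bernstein's inequality gives $\|z\|_{L^p_{t,x}L^2_y(I)}\gtrsim1$, and Lemma \ref{flat} applies. Otherwise, integrating $a_N^q\le(2a'')^q+(2a')^{q_0}a_N^{q-q_0}$ gives $\|a_N\|_{L^\infty(I)}\gtrsim N^{(d-2)/2}$. The kernel bound for $P_N$ and the bound $\|z(t)\|_{\alpha+2}\lesssim A$ then give a time in $I$ and a ball of radius $O(1/N)$ on which the $L^2$ norm of $z$ is $\gtrsim1/N$. This persists for a time $\sim N^{-2}$, because for a Lipschitz cutoff $\chi$
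\begin{equation}\label{speed}
\big|\tfrac{d}{dt}\|\chi z(t)\|_2\big|\le2\|\nabla\chi\|_\infty\|\nabla z\|_2 .
\end{equation}
Hence $z$ has a point bubble.
\end{proof}

\subsection{Local theory}
Sobolev embedding in $y$ and the Strichartz estimates in $x$ give $\|z\|_{L^r_{t,x,y}}\lesssim\|f\|_{H^1}$. With Lemma \ref{str} and the Christ--Kiselev lemma \cite{ChK}, we obtain
\begin{equation}\label{inh}
\|u\|_{L^\infty_tH^1}+\|u\|_S+\|u\|_{S^1}+\|u\|_{L^r}\lesssim\|u(t_0)\|_{H^1}+\|(i\pt_t+\Delta)u\|_{N^1}.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{nonl}
\|F(u)\|_{N^1}\lesssim\|u\|_S^\alpha\|u\|_{S^1},\qquad\|F(u)-F(v)\|_{L^{p'}_{t,x}L^2_y}\lesssim(\|u\|_S+\|v\|_S)^\alpha\|u-v\|_{L^p_{t,x}L^2_y}.
\end{equation}
Contraction on a small ball of $S\cap S^1$, in the metric of $L^p_{t,x}L^2_y$, gives a unique maximal solution of \eqref{nls} that lies in $C_tH^1\cap S\cap S^1$ on compact intervals. If its $S$ norm is finite, it is global and scatters. For small data, $\|u\|_S\lesssim\|u_0\|_{H^1}$.

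Mass and energy are conserved. For the energy, let $v=P_{\le N}u$ and $\cE=F(v)-P_{\le N}F(u)$. Then $|\frac d{dt}E(v)|=|\im\la\Delta v+F(v),\cE\ra|$. As $N\to\infty$, we have $\cE\to0$ in $L^2$, since $u\in L^r$. Also $\nabla\cE$ is bounded, hence weakly null, in $L^{p'}_{t,x}L^2_y$, while $\nabla v\to\nabla u$ in $L^p_{t,x}L^2_y$. So the energy increments of $v$ tend to $0$. The same regularization justifies the virial identities below.

We say that a solution \emph{has a bubble in $I$} if, for some $s\in I$, the free wave that agrees with it at time $s$ has one.

\begin{lemma}\label{unit}
There is $\eta>0$ with the following property. If $u$ solves \eqref{nls}, $\|u\|_{L^\infty_tH^1}\le A$ and $\|u\|_{S(I)}=\eta$, then $\|u\|_{S^1(I)}+\|u\|_{L^r(I\times X)}\lesssim A$, and $u$ has a $\gamma(A)$-bubble in $I$.
\end{lemma}

\begin{proof}
The bounds follow from \eqref{inh} and \eqref{nonl}. Cut $I$ into $\ell$ pieces on which $\|F(u)\|_{N^1}\lesssim A\ell^{-1/p'}$. On one piece, $\|u\|_S\ge\eta\ell^{-1/q}$. There $u$ differs from a free wave by $O(A\ell^{-1/p'})$ in $S$. Since $p'<q$, we may fix $\ell$ so large that this wave has $S$ norm at least $\eta\ell^{-1/q}/2$. Now apply Lemma \ref{str}.
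\end{proof}

\subsection{Variational estimates}
Lowering the amplitude of a function shows that
\begin{equation}\label{Ec}
E_c=\inf\{H(\phi):0<M(\phi)\le c,\ K(\phi)\le0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
We have $K(W)=0$ and $H(W)=E(W)$. Transplanting compactly supported approximations of $(1+\ve)W$ gives $E_c\le E(W)$. Apply the Sobolev inequality to $\phi(\lambda x,y)$ and optimize in $\lambda$. This gives
\begin{equation}\label{sob}
\|\phi\|_{\alpha+2}^{\alpha+2}\lesssim\|\nabla_x\phi\|_2^{\frac{2m}{d-2}}\|\phi\|_{\cH}^{\frac{2n}{d-2}} .
\end{equation}
If $n=1$, $\phi\neq0$ and $K(\phi)\le0$, it follows that $\|\nabla_x\phi\|_2\|\phi\|_{\cH}\gtrsim1$. So $E_c>0$.

If $n=2$, write $\phi=\phi_0+\phi_1$, where $\phi_0$ is the mean over $\M$. The sharp Gagliardo--Nirenberg inequality \cite{We}, \eqref{sob} and Poincar\'e's inequality give, for $M(\phi)\le c$,
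\[
\tfrac md\|\phi_0\|_p^p\le\Big(\frac c{|\M|\|Q\|_2^2}\Big)^{2/m}\|\nabla_x\phi\|_2^2,\qquad\|\phi_1\|_p^p\lesssim H(\phi)^{2/m}\|\nabla_x\phi\|_2^2 .
\]
Hence $E_c>0$ for $c<|\M|\|Q\|_2^2$. For the other values of $c$, the function $Q(x)$ shows that $E_c=0$.
\end{proof}

From now on we fix $c>0$ and $0<b<E_c$, and let constants depend on them.

\begin{lemma}\label{GN}
There is $\theta<1$ such that for all $\phi\in H^1(X)$
\begin{equation}\label{gn}
\tfrac md\|\phi\|_{\alpha+2}^{\alpha+2}\le\theta\max\{M(\phi)/c,\,H(\phi)/b\}^{\alpha/2}\,\|\nabla_x\phi\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume that the maximum equals $1$. Choose finitely many smooth functions $h_k$ on $\M$ with mean zero and no common zero. By Moser's construction \cite{Mo}, for small $\ve$ there are diffeomorphisms $\Phi$ of $\M$ with Jacobians $J=1\pm\ve h_k$, which tend smoothly to the identity as $\ve\to0$. Define $\tilde\phi(x,\Phi(y))=J(y)^{-1/2}\phi(x,y)$. This preserves $M$ and $\|\nabla_x\phi\|_2$, and $H(\tilde\phi)\le b+o(1)<E_c$. So $K(\tilde\phi)>0$ by \eqref{Ec}, that is,
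\[
\tfrac md\int_XJ^{-\alpha/2}|\phi|^{\alpha+2}\le\|\nabla_x\phi\|_2^2 .
\]
By strict convexity, the average of $J^{-\alpha/2}$ over $k$ and both signs is bounded below by a constant larger than $1$.
\end{proof}

Let $\mathcal A=\{\phi\in H^1(X):M(\phi)\le c,\ E(\phi)\le b,\ H(\phi)\le b\}$. By \eqref{gn}, $K(\phi)\gtrsim\|\nabla_x\phi\|_2^2$ on $\mathcal A$, so $\mathcal A$ is bounded in $H^1$. A nonzero solution with mass at most $c$ and energy at most $b$ cannot reach $K=0$. Hence $\mathcal A$ is invariant under the flow.

\begin{lemma}\label{closed}
Let $\phi_\nu\in\mathcal A$.
\begin{itemize}
\item[(i)] If $\phi_\nu\rightharpoonup\phi$ in $H^1(X)$, then $\phi\in\mathcal A$.
\item[(ii)] If $N_\nu\to\infty$ and $N_\nu^{-(d-2)/2}\phi_\nu(x_\nu+x/N_\nu,\exp_{y_\nu}(y/N_\nu))\rightharpoonup\phi$ in $H^1_{\rm loc}(\R^d)$, then $E(\phi)\le b$ and $\|\nabla\phi\|_2<\|\nabla W\|_2$.
\end{itemize}
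\end{lemma}

\begin{proof}
In both cases $H(\phi)\le b$, and in (i) also $M(\phi)\le c$. Let $\psi\in C_c^\infty$ be close to $\phi$. Subtract $\psi$, or its transplant, from $\phi_\nu$, and call the result $\phi_\nu'$. Weak convergence and the Rellich and Vitali theorems on the support of $\psi$ give
\[E(\phi_\nu)-E(\phi'_\nu)\to E(\phi)-E(\phi-\psi),\]
and likewise for $H$. Thus $H(\phi_\nu')$ exceeds $b$, and similarly $M(\phi'_\nu)$ exceeds $c$, by at most an arbitrarily small amount. By \eqref{gn}, $E(\phi'_\nu)\ge K(\phi'_\nu)(d-2)/(2m)\ge0$. Letting $\psi\to\phi$ gives $E(\phi)\le b$.

In case (ii), put $\phi^\lambda=\lambda^{m/2}\phi(\lambda x,y)$ for $0<\lambda\le1$. Then $H(\phi^\lambda)\le b$. Applying \eqref{gn} to transplants shows that $\lambda\pt_\lambda E(\phi^\lambda)=K(\phi^\lambda)\ge0$. Hence $E(\phi^\lambda)\le b<E(W)$, and the sharp Sobolev inequality rules out $\|\nabla\phi^\lambda\|_2=\|\nabla W\|_2$. As $\lambda\to0$, $\|\nabla\phi^\lambda\|_2^2\to\|\nabla_y\phi\|_2^2\le2b<dE(W)=\|\nabla W\|_2^2$. The claim follows by continuity in $\lambda$.
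\end{proof}

\begin{theorem}[\cite{KV} for $d\ge5$, \cite{D3} for $d=4$, \cite{SZ} for $d=3$]\label{euclid}
Let $U\in C_t\dot H^1\cap L^r$ solve \eqref{nls} on $I\times\R^d$, with $E(U)\le b<E(W)$ and $\|\nabla U(t)\|_2<\|\nabla W\|_2$. Then $\|U\|_{L^r(I\times\R^d)}\le C(b)$.
\end{theorem}

The uniform bound is equivalent to scattering of every such solution, by the concentration-compactness argument of \cite{KM}. Subdividing $I$ gives, for any $t$,
\begin{equation}\label{eulin}
\|U\|_{L^r}+\|\nabla U\|_{L^{2(d+2)/d}}\lesssim\|\nabla U(t)\|_2 .
\end{equation}

\section{The resonant system}
Let $n=2$. The strong closure $\G$ of $\{e^{i\tau\Delta_y}\}$ is a compact abelian group, which acts isometrically on every $H^\sigma(\M)$. With the Haar probability measure $dg$, define
\[
G(\phi)=\int_\G g^{-1}F(g\phi)\,dg,\qquad\mathcal G(\phi)=\int_\G\|g\phi\|_{L^p(\M)}^p\,dg .
\]
The \emph{resonant system} is
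\begin{equation}\label{rs}
(i\pt_t+\Delta_x)U=-G(U),\qquad U\in C_t\cH\cap L^p_{t,x}H^1_y\ \text{ on compact intervals}.
\end{equation}
For $\M=\T^2$ and $m=1,2$, it is the focusing version of the systems in \cite{HP,YZ}. It is invariant under the maps $\cT$ and under $U(t)\mapsto\overline{U(-t)}$.

Summing \eqref{bgt} with $s=4$ over time intervals and frequencies, and using the invariance of $dg$, we get $\int_\G\|g\phi\|_\infty^4\,dg\lesssim|\phi|_{7/8}^4$. Since $\alpha\le4$,
\begin{equation}\label{G}
\begin{gathered}
|G(\phi)|_1\lesssim|\phi|_{7/8}^\alpha|\phi|_1,\qquad|\phi|_0^p\lesssim\mathcal G(\phi)\lesssim|\phi|_1^p,\\
|G(\phi)-G(\psi)|_0\lesssim(|\phi|_1+|\psi|_1)^\alpha|\phi-\psi|_0 .
\end{gathered}
\end{equation}
If $m\le2$, the same bound shows that $G$ is a bounded real polynomial map of $H^1(\M)$, homogeneous of degree $\alpha+1$. We also have
\begin{equation}\label{Gid}
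\la G(\phi),\phi\ra_0=\mathcal G(\phi),\qquad d\mathcal G(\phi)=p\re\la G(\phi),\cdot\,\ra_0,\qquad\im\la G(\phi),\phi\ra_1=0 .
\end{equation}
The last identity follows for smooth $\phi$ by differentiating $\mathcal G(e^{i\tau\Delta_y}\phi)=\mathcal G(\phi)$. It extends to $H^1$ because $G$ is weakly continuous there, by \eqref{G}. Hence $M(U)$ and $H(U)=\frac12\|\nabla_yU\|_2^2$ are conserved. Averaging \eqref{gn} shows that it remains true with $\int\mathcal G(\phi)\,dx$ in place of $\|\phi\|_{\alpha+2}^{\alpha+2}$.

\begin{theorem}\label{rsthm}
Every solution of \eqref{rs} with $M(U)\le c$ and $H(U)\le b$ satisfies $\|U\|_{L^p_{t,x}H^1_y}\lesssim\|U\|_{L^\infty_t\cH}$ on its whole interval of definition.
\end{theorem}

This is proved in Section \ref{secrs}. Here we record the local facts. By \eqref{G} and $|\phi|_{7/8}\le|\phi|_0^{1/8}|\phi|_1^{7/8}$, a continuity argument gives $\eta>0$ such that, for these solutions,
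\begin{equation}\label{rsunit}
\|U\|_{L^p_{t,x}L^2_y(I)}\le\eta\quad\Longrightarrow\quad\|U\|_{L^p_{t,x}H^1_y(I)}\lesssim\|U\|_{L^\infty_t\cH}.
\end{equation}
All other admissible Strichartz norms obey the same bound. If equality holds on the left, the proof of Lemma \ref{unit}, with Lemma \ref{flat}, shows that $U$ has a flat $\gamma$-bubble in $I$ for a fixed $\gamma$.

The next inequality serves for both \eqref{nls} and \eqref{rs}.

\begin{lemma}[Interaction virial]\label{virial}
Given $\mu_0>0$, there are $\vartheta,C>0$ with the following property. Let either $v$ solve \eqref{nls}, with $\cE=0$ and $\cP(\phi)=\int_\M|\phi|^{\alpha+2}$; or let $v$ have bounded $x$-frequencies and solve $(i\pt_t+\Delta_x)v=-G(v)+\cE$, with $\cP=\mathcal G$. Assume $\mu_0\le M(v)\le c$ and $H(v)\le b$. Let $\lambda(t)\in(0,\vartheta]$ be Lipschitz, and let $x(t)$ be such that
\[\int_{\Omega_t}|v|_0^2\,dx\le\vartheta\mu_0,\qquad \Omega_t:=\{|x-x(t)|>1/\lambda(t)\}.\]
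Then there is a function $\mathcal V(t)$ such that, for any $\xi(t)$ and $D_\xi=\nabla_x-i\xi$, we have $|\mathcal V|\le C\|D_\xi v\|_2$ and
\[
\mathcal V'\ge\vartheta\lambda\int\cP(v)\,dx-C\Big(\lambda\int_{\Omega_t}\cP(v)\,dx+\lambda^3+\frac{(\lambda')^2}{\lambda^3}+\mathcal R\Big).
\]
Here $\mathcal R=\int|\la\cE,D_\xi v\ra_0|\,dx+(\lambda+\|D_\xi v\|_2)\int|\la\cE,v\ra_0|\,dx$.
\end{lemma}

\begin{proof}
Let $\rho=|v|_0^2$ and $j=\im\la\nabla_xv,v\ra_0$. The term $\Delta_y$ drops out of the local conservation laws, which read
\begin{gather*}
\pt_t\rho+2\operatorname{div}j=2\im\la\cE,v\ra_0,\\
\pt_tj_k+2\pt_l\re\la\pt_kv,\pt_lv\ra_0-\tfrac12\pt_k\Delta\rho-\tfrac2d\pt_k\cP(v)=2\re\la\cE,\pt_kv\ra_0-\pt_k\re\la\cE,v\ra_0 .
\end{gather*}
Choose a smooth radial $a$ on $\R^m$ with $a(z)=|z|^2/2$ for $|z|\le4$, radial second derivative $0\le a''\le1$, and $a''=0$ for $|z|\ge5$. Write $z=x-\tilde x$, and mark by a tilde the functions evaluated at $\tilde x$. Put $\mathcal V=\iint(\nabla a)(\lambda z)\cdot j\,\tilde\rho$. Since $\nabla a$ is odd, neither $\mathcal V$ nor the terms containing $\cE$ change when $\nabla_x$ is replaced by $D_\xi$. This gives the bound on $\mathcal V$, and
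\[
\mathcal V'=\lambda\iint a_{kl}T_{kl}-\frac{2\lambda}d\iint\Delta a\,\cP(v)\tilde\rho+\frac{\lambda'}2\iint a''\,z\cdot(j\tilde\rho-\rho\tilde\jmath)+O(\lambda^3+\mathcal R).
\]
The derivatives of $a$ are evaluated at $\lambda z$, and
\[T_{kl}=\tilde\rho\re\la\pt_kv,\pt_lv\ra_0+\rho\re\la\pt_k\tilde v,\pt_l\tilde v\ra_0-j_k\tilde\jmath_l-j_l\tilde\jmath_k.\]
For every vector $e$, Cauchy--Schwarz gives $\rho\tilde\rho\,T_{kl}e_ke_l\ge(e\cdot(j\tilde\rho-\rho\tilde\jmath))^2$. Thus $T\ge0$, and the third term is at most $\ve\lambda\iint a_{kl}T_{kl}+C_\ve(\lambda')^2\lambda^{-3}$ in size.

Let $\chi$ be a cutoff to $|x-x(t)|\le2/\lambda$ that equals $1$ outside $\Omega_t$. Let $\xi_*$ minimize $\int\chi^2|D_{\xi}v|_0^2$, and put $\phi=e^{-i\xi_*\cdot x}\chi v$. Then
\[
\iint a_{kl}T_{kl}\ge\iint\chi^2\tilde\chi^2\operatorname{tr}T=2M(\phi)\int\chi^2|D_{\xi_*}v|_0^2\ge2M(\phi)\|\nabla_x\phi\|_2^2-C\lambda^2 .
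\]
We have $(1-\vartheta)M(v)\le M(\phi)\le c$ and $H(\phi)\le b+C\lambda^2$. So \eqref{gn} bounds $\|\nabla_x\phi\|_2^2$ from below by $(1+\ve_1)\frac md\int_{\R^m\setminus\Omega_t}\cP(v)$, with a fixed $\ve_1>0$. Since $\Delta a\le m$, the second term in $\mathcal V'$ is at least $-\frac{2m}d\lambda M(v)\int\cP(v)$. Taking $\ve$ and $\vartheta$ small compared with $\ve_1$ finishes the proof.
\end{proof}

\section{Limit profiles}
In this section $u_\nu$ are solutions on compact intervals $I_\nu$, extended by free waves outside $I_\nu$. We consider four kinds of \emph{frames} $\cO_\nu$, always with $t_\nu\in I_\nu$.
\begin{itemize}
\item[(a)] \emph{Unit:} $\cO_\nu v=v(t_\nu+t,x_\nu+x,y)$.
\item[(b)] \emph{Euclidean:} $\cO_\nu v=N_\nu^{-\frac{d-2}2}v(t_\nu+t/N_\nu^2,x_\nu+x/N_\nu,\exp_{y_\nu}(y/N_\nu))$, with $N_\nu\to\infty$.
\item[(c)] \emph{Large} ($n=2$): $\cO_\nu v=\cT(N_\nu,\xi_\nu,t_\nu,x_\nu)e^{-it\Delta_y}v$, with $N_\nu\to0$.
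\item[(d)] \emph{Resonant} ($n=2$): $\cO_\nu=\cT(N_\nu,\xi_\nu,t_\nu,x_\nu)$, with arbitrary parameters.
\end{itemize}
In (a)--(c), the $u_\nu$ solve \eqref{nls}, take values in $\mathcal A$, and are bounded in $S\cap S^1(I_\nu)$. In (d), they solve \eqref{rs}, satisfy $M\le c$ and $H\le b$, and are bounded in $L^p_{t,x}H^1_y(I_\nu)$. We pass to subsequences freely. In particular, the rescaled intervals converge to an interval $I$, which in our applications has positive length.

\begin{lemma}\label{limit}
The functions $\cO_\nu u_\nu$ converge to a limit $U$ in $L^2_{\rm loc}$, and weakly at each time, locally uniformly in time. On $I$, the function $U$ is
\begin{itemize}
\item in case (a), a solution of \eqref{nls} on $X$ with values in $\mathcal A$;
\item in case (b), a solution on $\R^d$ that satisfies the hypotheses of Theorem \ref{euclid};
\item in cases (c) and (d), a solution of \eqref{rs} with $M\le c$ and $H\le b$.
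\end{itemize}
Let $s_\nu\in I_\nu$ have rescaled limit $s\in[-\infty,\infty]$, and let $z_\nu$ be the free wave with $z_\nu(s_\nu)=u_\nu(s_\nu)$. Then $\cO_\nu z_\nu$ converges in the same sense to a free wave $Z$, and on $I$
\begin{equation}\label{duh}
U(t)=Z(t)+i\int_s^te^{i(t-\tau)\Delta}\mathcal N(U(\tau))\,d\tau,
\end{equation}
where $\mathcal N$ is $F$ or $G$, and $\Delta$ is the Laplacian of the limit equation.
\end{lemma}

\begin{proof}
In cases (a) and (b), $\cO_\nu u_\nu$ is bounded in $L^\infty_tH^1_{\rm loc}$, and its time derivative is bounded in $L^\infty_tH^{-1}_{\rm loc}$. In (b) the rescaled metrics converge smoothly to the flat one. So we have convergence in $C_{\rm loc}L^2_{\rm loc}$, and $U$ solves the equation in distributions. The bound for $\nabla F(u_\nu)$ in $L^{p'}_{t,x}L^2_y$ is scale invariant and passes to the limit, as do the $S$, $S^1$ and $N^1$ bounds in (a). Duhamel's formula and the Strichartz estimates, with the Christ--Kiselev lemma, put $U$ in the stated class. Lemma \ref{closed} gives the constraints.

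In cases (c) and (d), $U_\nu=\cO_\nu u_\nu$ is bounded in $L^\infty_t\cH\cap L^p_{t,x}H^1_y$. Its nonlinearity is bounded in $L^{p'}_{t,x}H^1_y$, which gives weak equicontinuity in time. Local smoothing and the Aubin--Lions lemma make each coefficient $\la U_\nu,e_j\ra_0$ precompact in $L^2_{\rm loc}$. The $H^1_y$ bound controls the tail in $j$. So $U_\nu\to U$ locally in $L^2_{t,x}L^2_y$, and hence locally in $L^{p/2}_{t,x}L^2_y$. In case (d), \eqref{G} shows that $G(U_\nu)\to G(U)$ in distributions.

In case (c) the nonlinearity is $g_\nu(t)^{-1}F(g_\nu(t)U_\nu)$, with $g_\nu(t)=e^{i(t_\nu+t/N_\nu^2)\Delta_y}$. Uniformly in $g\in\G$,
\[
|\la F(g\phi)-F(g\psi),ge_j\ra_0|\lesssim_j(|\phi|_1+|\psi|_1)^\alpha|\phi-\psi|_0 .
\]
When testing the nonlinearity, we may therefore replace $U_\nu$ by $U$, and then $U$ by a step function. For continuous $\Theta$ on $\G$, the averages of $\Theta(e^{i\tau\Delta_y})$ over intervals whose lengths tend to infinity converge to $\int\Theta\,dg$, as one checks on characters. So the limit is again $G(U)$.

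Formula \eqref{duh} is clear for finite $s$. Let $s=-\infty$; the other case is symmetric. Let $Z^T$ be the free wave with $Z^T(-T)=U(-T)$. It is the limit of the free waves that agree with $u_\nu$ at rescaled time $-T$. Dispersion in $x$ alone bounds $e^{it\Delta}:L^{p'}_xL^2_y\to L^p_xL^2_y$ by $C|t|^{-2/p}$. Apply this to the Duhamel integral of $u_\nu$ between $s_\nu$ and rescaled time $-T$, use H\"older's inequality in time, and pass to the limit. We get
\[\|(Z^T-Z)(0)\|_{L^p_xL^2_y}\lesssim T^{-1/p},\]
with a gradient on the left in case (b). Letting $T\to\infty$ in Duhamel's formula for $U$ proves \eqref{duh}.
\end{proof}

Two frames of the same kind are \emph{equivalent} if the following quantity stays bounded (we omit the index $\nu$):
\begin{align*}
\text{(a)}\quad&|t-t'|+|x-x'|,\\
\text{(b)}\quad&|\log(N/N')|+N^2|t-t'|+N\operatorname{dist}((x,y),(x',y')),\\
\text{(c), (d)}\quad&|\log(N/N')|+N^2|t-t'|+|\xi-\xi'|/N+N|x'-x-2\xi(t'-t)| .
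\end{align*}
Otherwise we may assume that it tends to infinity. Limits in equivalent frames differ by a symmetry of the limit equation.

\begin{lemma}\label{bessel}
Let $Z^1,Z^2,\dots$ be the limits of one bounded sequence of free waves $z_\nu$ in pairwise inequivalent frames of the same kind. Then $\sum\|Z^k\|^2\le\limsup\|z_\nu\|^2$. The norm is $L^2$ or $H^1$ in case (a), $\dot H^1$ in case (b), and $\cH$ in cases (c) and (d).
\end{lemma}

\begin{proof}
By Bessel's inequality, it suffices to show that test functions placed in inequivalent frames generate asymptotically orthogonal free waves. In (a), (c) and (d), this is the standard weak convergence to zero of divergent sequences of symmetries in $x$; see \cite{BV}.

In (b), let $h,h'$ be transplants of test functions, and let $\tau=t'-t$. We need $\la e^{i\tau\Delta}h,\Delta h'\ra\to0$. This quantity is $O(N'/N)$, and by symmetry $O(N/N')$. So assume $N\sim N'$. Dispersion from $L^1_xL^2_y$ to $L^\infty_xL^2_y$ bounds it by $C(N^2|\tau|)^{-m/2}$. Finally, if $N^2|\tau|$ is bounded, apply \eqref{speed} with a cutoff that separates the two supports. This gives the bound $C(N\operatorname{dist})^{-1}$.
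\end{proof}

A sequence of $\gamma$-bubbles determines a frame. For \eqref{rs} it is the resonant frame with the same parameters. For \eqref{nls}, point bubbles with $N_\nu\to\infty$ give a Euclidean frame, and flat bubbles with $N_\nu\to0$ give a large frame. In all other cases we take the unit frame $(t_\nu,x_\nu)$. Note that the $H^1$ bound forces $N+|\xi|\lesssim1$ for flat bubbles of \eqref{nls}.

\begin{lemma}\label{cost}
Let $I'_\nu\subset I_\nu$ be intervals as in Lemma \ref{unit} or \eqref{rsunit}, in which $u_\nu$ has $\gamma$-bubbles. In any frame equivalent to the one they determine, let $I'$ be the limit of $I'_\nu$. Then $\|U\|_{\mathcal X(I')}\ge\gamma'$. Here $\mathcal X=S$ in case (a), $\mathcal X=L^r$ in case (b), and $\mathcal X=L^p_{t,x}L^2_y$ otherwise. The constant $\gamma'>0$ depends on $\gamma,b,c$, but not on the bounds assumed on $I_\nu$.
\end{lemma}

\begin{proof}
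Let $Z$ be the limit of the free waves that carry the bubbles. The inequalities defining a bubble pass to the limit, so $\|Z\|_{\mathcal X(I')}\gtrsim1$. Now use \eqref{duh}, where $s$ lies in the closure of $I'$. In case (a), \eqref{nonl} and Lemma \ref{unit} give $\|U-Z\|_{\mathcal X(I')}\lesssim\|U\|^\alpha_{\mathcal X(I')}$. In case (b), the same follows from \eqref{eulin}. In the other cases, $\|U\|_{L^p_{t,x}H^1_y(I')}\lesssim1$, and \eqref{G} gives $\|U-Z\|_{\mathcal X(I')}\lesssim\|U\|_{\mathcal X(I')}$.
\end{proof}

\section{Scattering for the resonant system}\label{secrs}
We prove Theorem \ref{rsthm}. All solutions in this section satisfy $M\le c$ and $H\le b$. Let $\Lambda(\mu)$ be the supremum of $\|U\|^p_{L^p_{t,x}L^2_y}$ over those with $\|U\|_\cH^2\le\mu$. For small $\mu$ we have $\Lambda(\mu)\lesssim\mu$. By \eqref{rsunit}, it suffices to show that $\Lambda$ is finite everywhere. Suppose not, and let $\mu_*>0$ be the supremum of all $\mu$ with $\Lambda(\mu)<\infty$.

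\subsection{A minimal solution}
A \emph{chain} is a solution together with consecutive compact intervals. On each of them the hypothesis of \eqref{rsunit} holds, and a flat $\gamma$-bubble is chosen.

\begin{lemma}\label{count}
Let $u_\nu$ be chains whose lengths tend to infinity, with $\limsup\|u_\nu\|_\cH^2\le\mu_*$. Along a subsequence, the frames of the $k$-th bubbles, $k\ge1$, are all equivalent, and their limit $U$ has $\|U\|_\cH^2=\mu_*$. The convergence is strong in $\cH$ along any convergent sequence of rescaled times taken from a fixed number of the intervals.
\end{lemma}

\begin{proof}
By a diagonal argument, the indices $k$ fall into equivalence classes $\cC$. Let $Z^\cC$ be the corresponding limits of the free waves issued from the left end of the first interval, and put $\mu^\cC=\|Z^\cC\|_\cH^2$. Lemma \ref{bessel} gives $\sum\mu^\cC\le\mu_*$.

Apply Lemma \ref{limit} on the union of the first $\ell$ intervals. By \eqref{duh} and conservation, the nonlinear limit in the class $\cC$ has squared norm $\mu^\cC$. By Lemma \ref{cost}, $\cC$ contains at most $\Lambda(\mu^\cC)/(\gamma')^p$ of the indices $k\le\ell$. In particular, $\mu^\cC>0$. If all $\mu^\cC$ were smaller than $\mu_*$, then $\sum\Lambda(\mu^\cC)$ would be finite, which is impossible for large $\ell$. So there is a single class, and $\mu^\cC=\mu_*$. Weak convergence and convergence of the norms give strong convergence.
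\end{proof}

Chains as in the lemma exist by the definition of $\mu_*$. In each of them, find the bubble with the largest scale $N$, and keep only the longer side of it, reversing time if necessary. Thus the first bubble has the largest scale. In its frame the chains converge, after we discard the first interval, to an infinite chain $u$ with $\|u\|_\cH^2=\mu_*$. Call its intervals $J_k$ and its bubbles $\cT_k=\cT(N_k,\xi_k,t_k,x_k)$. Then $N_k\le1$.

Apply Lemma \ref{count} to $u$ itself, starting from an arbitrary sequence of indices. Since $J_k\subset[t_{k-1},t_{k+1}]$, we obtain, after discarding one more interval,
\begin{equation}\label{ap}
\begin{gathered}
N_{k+1}\sim N_k,\qquad|\xi_{k+1}-\xi_k|\lesssim N_k,\qquad|J_k|\sim N_k^{-2},\\
\{\cT_ku(t):k\ge1,\ t_k+tN_k^{-2}\in J_k\}\ \text{ is precompact in }\cH .
\end{gathered}
\end{equation}
From now on, constants may depend on $u$. On $J_k$ put $N(t)=N_k$ and $x(t)=x_k+2\xi_k(t-t_k)$. Let $\xi(t)$ be the piecewise linear function equal to $\xi_k$ at the left end of $J_k$. Then $|\xi'|\lesssim N(t)^3$. Put
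\[\cK(J)=\int_JN(t)^3\,dt,\qquad\text{so that}\qquad\cK(J_k)\sim N_k.\]

\subsection{Long-time estimates}
For elements of $H^1(\M)$ we now write $|\cdot|$ for $|\cdot|_0$ if $m\ge3$, and for $|\cdot|_1$ if $m\le2$. Lebesgue norms in $(t,x)$ refer to this choice. In both cases, $|G(\phi)-G(\psi)|\lesssim(|\phi|_1+|\psi|_1)^\alpha|\phi-\psi|$. Let $V=|u|_1^\alpha$ and
\[
\|w\|_{Y(J)}^2=\sup_{h\in\R^m}\int_J\int V(t,x+h)|w(t,x)|^2\,dx\,dt,\qquad\|f\|_{Y^*(J)}=\sup_{\|w\|_{Y(J)}\le1}\int_J\int|f||w| .
\]
Both norms are translation invariant, and $\|w\|_Y^2$ is subadditive in $J$. Define
\[
u_{\le N}=\varphi\Big(\frac{D_x-\xi(t)}N\Big)u,\quad u_{>N}=u-u_{\le N},\quad u^h=e^{-ih\cdot\xi(t)}u(t,x+h),\quad\delta_hu=u^h-u .
\]
Thus $u_{\le N}=\int k_N(h)u^h\,dh$, where $k_N$ is a \emph{real} Schwartz kernel at scale $1/N$ with integral $1$. For $N\in2^{\mathbb Z}$ set
\[
A(N,J)=\|u_{>N}\|_{Y(J)},\qquad B(N,J)=\sum_{L\le N}\frac LNA(L,J).
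\]
On the dyadic piece of $u$ at distance $L$ from $\xi(t)$, the operator $\delta_h$ is a convolution. Its kernel has modulus independent of $t$ and $L^1$ norm $O(L|h|)$. Therefore
\begin{equation}\label{diff}
\|\delta_hu_{\le N}\|_{Y(J)}\lesssim N|h|B(N,J),\qquad\|\delta_hu\|_{Y(J)}\lesssim(1+N|h|)B(N,J).
\end{equation}

The function $v=u_{\le N}$ solves $(i\pt_t+\Delta_x)v=-G(v)+\cE_1+\cE_2$, where
\begin{equation}\label{E2}
\cE_1=G(v)-G(u)_{\le N},\qquad\|\cE_2(t)\|_{\cH}\lesssim N^{-1}N(t)^3\|u_{>N/2}(t)\|_\cH .
\end{equation}
The term $\cE_2$ comes from the time dependence of the projector.

\begin{lemma}\label{comm}
We have
\[\int_J\int|\la\cE_1,v\ra_0|+N^{-1}|\la\cE_1,D_{\xi(t)}v\ra_0|\lesssim B(N,J)^2.\]
If $m\le2$, the same bound holds for the integrals of $|\la\cE_1,v\ra_1|$ and $|u_{>N}|_1^p$.
\end{lemma}

\begin{proof}
Fix $(t,x,g,y)$. Let $z,z_0,z_h$ be the values at $y$ of $gv,gu,gu^h$. The inner products are integrals over $\G\times\M$, in which $\cE_1$ is represented by $-\int k_N(h)(F(z_h)-F(z))\,dh$. Since $k_N$ is real and $\int k_N(h)(z_h-z)\,dh=0$, we may subtract the real-linear term $F'(z)(z_h-z)$. For every $\alpha>0$,
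\[
|z|\,|F(z_h)-F(z)-F'(z)(z_h-z)|\lesssim(|z|+|z_h|)^\alpha|z_h-z|^2 .
\]
This is Taylor's formula if $|z_h-z|\le|z|/2$, and the first order bound otherwise. For the pairing with $D_\xi v$ we use only $|F(z_h)-F(z)|\lesssim(|z|+|z_h|)^\alpha|z_h-z|$.

Let $\kappa_N(h)=N^m(1+N|h|)^{-m-3}$. Both $|z-z_0|$ and the value of $N^{-1}|gD_\xi v|$ are $O(\int\kappa_N|z_h-z_0|\,dh)$. Jensen's inequality for the convex function $s\mapsto|z_0|^\alpha s^2+s^p$ bounds both integrands by $C\int\kappa_N(|z_0|+|z_h|)^\alpha|z_h-z_0|^2\,dh$. Integration over $\G\times\M$ gives
\[C\int\kappa_N(h)\big(V(t,x)+V(t,x+h)\big)|\delta_hu|^2\,dh,\]
and \eqref{diff} finishes the proof. If $m\le2$, then $G$ is a polynomial on $H^1(\M)$, and the same argument applies with vectors of $H^1(\M)$ in place of complex numbers. The bound for $|u_{>N}|_1^p$ is Jensen's inequality again.
\end{proof}

\begin{lemma}[Transversality]\label{trans}
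There is $\ve_0>0$ with the following property. Let $v,w$ be Hilbert space valued functions on $J\times\R^m$, with $(i\pt_t+\Delta)v=f_v$ and $(i\pt_t+\Delta)w=f$. Let $\hat v$ be supported in $|\xi-\xi_0|\le\ve_0N$ and $\hat w$ in $|\xi-\xi_0|\ge N/4$, and assume
\[\|v\|_{L^\infty_tL^2_x}+\|\im\la f_v,v\ra\|_{L^1_{t,x}}\lesssim1.\]
Suppose that $0\le V_1(t,x)\le\ell\int_\Pi|v(t)|^2$ for every hyperplane $\Pi$ through $x$. Then
\[
\sup_h\int_J\int V_1(t,x+h)|w|^2\lesssim\frac\ell N\,\Gamma,\qquad\Gamma:=\|w\|_{L^\infty_tL^2_x}^2+\sup_h\int_J\int|w(t,x+h)||f| .
\]
\end{lemma}

\begin{proof}
By Galilean invariance, take $\xi_0=0$. Split $w$ smoothly into pieces with frequencies in balls $|\xi-\zeta|\le\ve_0|\zeta|$, where $|\zeta|\ge N/5$, with boundedly many in each dyadic shell. The multipliers have uniformly integrable kernels, so $\Gamma$ grows by a bounded factor at most. It suffices to prove the estimate for one piece with $L=|\zeta|$ in place of $N$, since the square roots of these bounds can be summed. Rotate so that $\zeta=(L,0,\dots,0)$.

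Let $\rho_w(t,x_1)$ and $j_w(t,x_1)$ be the integrals of $|w|^2$ and $\im\la\pt_1w,w\ra$ over $x_2,\dots,x_m$. Define $\rho_v,j_v$ likewise, and let
\[\mathcal B=\sup_h\int_J\int\rho_w(t,x_1+h)\rho_v(t,x_1)\,dx_1\,dt<\infty.\]
Differentiate $\iint_{x_1>\tilde x_1+h}\rho_w(x_1)\rho_v(\tilde x_1)$ in time, using only the two mass laws. This gives
\[
\Big|\int_J\int j_w(x_1+h)\rho_v(x_1)-\rho_w(x_1+h)j_v(x_1)\,dx_1\,dt\Big|\lesssim\Gamma .
\]
The operators $\pt_1-iL$ on $w$ and $\pt_1$ on $v$ are convolutions with kernels of $L^1$ norm $O(\ve_0L)$. By the Cauchy--Schwarz and Minkowski inequalities, replacing $j_w$ by $L\rho_w$ and $j_v$ by $0$ costs $O(\ve_0L\mathcal B)$. For small $\ve_0$ we conclude that $L\mathcal B\lesssim\Gamma$. Finally, $V_1\le\ell\rho_v$.
\end{proof}

Call a compact interval \emph{long} if it meets at least three of the $J_k$. For a long interval $J$, \eqref{ap} gives $\sum_{J_k\cap J\ne\emptyset}N_k\lesssim\cK(J)$. Given $\delta>0$, let
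\[A(N)=\sup\{A(N,J):\cK(J)\le\delta N\}.\]
If $\cK(J)\le\delta N$ and $L\le N$, cutting $J$ into $N/L$ pieces gives
\begin{equation}\label{sub}
A(L,J)\le(N/L)^{1/2}A(L).
\end{equation}

\begin{lemma}\label{long}
For every sufficiently small $\theta_0>0$ there is $\delta>0$ such that the following hold.
\begin{itemize}
\item[(i)] Let $J$ be long, $\cK(J)\le\delta N$, $t_0\in J$ and $\xi_0\in\xi(J)$. Let $(i\pt_t+\Delta_x)w=f+f'$, where $w,f,f'$ have frequencies in $|\xi-\xi_0|\ge N/4$. Then, with a constant independent of $\theta_0$,
\[\theta_0^{-1}\|w\|_{Y(J)}+\|w\|_{L^\infty_tL^2_x}\lesssim\|w(t_0)\|_2+\|f\|_{Y^*(J)}+\|f'\|_{L^1_tL^2_x}.\]
\item[(ii)] $A(N)\le1$ for all $N$, and $A(N)\to0$ as $N\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose the constants in the order $\theta_0\gg\ve\gg\omega\gg\delta$. We prove (i) and $A(N)\le\omega$ together by induction on $N$. It suffices to consider subintervals of $J_1\cup\dots\cup J_{k_0}$ for arbitrary $k_0$. Then there are no long intervals with $\cK(J)\le\delta N$ when $N$ is very small, which starts the induction.

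\emph{Step 1: intervals that are not long.} Here $A(N,J)\lesssim\|u_{>N}\|_{L^p(J)}$. Interpolating the compactness \eqref{ap} with the Strichartz bounds gives
\[o_R:=\sup_k\sup_{N\ge RN_k}\|u_{>N}\|_{L^p(J_k)}\to0\qquad\text{as }R\to\infty.\]
If instead $N<RN_k$, then $N_k^2|J\cap J_k|\le\delta R$. Bernstein's inequality then gives $\|u\|_{L^p(J\cap J_k)}\lesssim o_R+(\delta R^3)^{1/p}$. So $A(N,J)\le\omega$ for small $\delta$. Since $N_k\le1$, we also see that $A(N,J)\to0$ as $N\to\infty$, uniformly over these $J$.

\emph{Step 2: the basic estimate.} Let $J$ be long, so that $N(t)+|\xi(t)-\xi_0|\lesssim\delta N$ on $J$. Let $f'=0$. Put $\mathcal L=L^2_tL^{2m/(m-2)}_x$ if $m\ge3$, and $\mathcal L=L^p_{t,x}$ if $m\le2$. We claim that
\begin{equation}\label{basic}
\|w\|_Y^2\le\theta_0^2\big(\|w\|^2_{L^\infty_tL^2_x}+\|w\|_{\mathcal L}^2+\|w\|_Y\|f\|_{Y^*}\big).
\end{equation}

Let $m\ge3$. On $J_k$, let $V_1$ be the restriction of $V$ to the set where $V\le N_k^2/\ve$ and $|x-x(t)|\le1/(\ve N_k)$. By \eqref{ap}, $\|V-V_1\|_{L^\infty_tL^{m/2}_x}\to0$ as $\ve\to0$. H\"older's inequality disposes of this part. For $V_1$, take $v=\cT_k^{-1}e^{it\Delta}\psi$, where $\psi$ is scalar, $\|\psi\|_2=1$, and $\hat\psi\ge0$ is supported in a ball about $0$ that is small in terms of $\ve$. Then $|v|^2\gtrsim_\ve N_k^m$ on $J_k$ for $|x-x(t)|\le2/(\ve N_k)$. So Lemma \ref{trans} applies on $J\cap J_k$ with $\ell\lesssim_\ve N_k$. Summing over $k$ gives the factor $C_\ve\delta$, and \eqref{basic} follows.

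Let $m\le2$ and $v=u_{\le\ve N}$. The induction hypothesis and \eqref{sub} give $B(\ve N,J)^2\lesssim\omega^2/\ve$. By Lemma \ref{comm}, \eqref{Gid} and \eqref{E2},
\[\|\im\la f_v,v\ra_1\|_{L^1_{t,x}}\lesssim(\omega^2+\delta)/\ve\le1,\qquad\|u-v\|_{L^p_{t,x}}^p\lesssim\omega^2/\ve .\]
If $m=1$, Bernstein's inequality gives $|v|^4\lesssim\ve N|v|^2$. If $m=2$, Bernstein's inequality on the line $\Pi$ gives $|v|^2\lesssim\ve N\int_\Pi|v|^2$. So Lemma \ref{trans} applies to $V_1=|v|^\alpha$ with $\ell\lesssim\ve N$. Since $V\lesssim V_1+|u-v|^\alpha$, H\"older's inequality for the second term completes the proof of \eqref{basic}.

\emph{Step 3: proof of (i).} For free waves, (i) follows from \eqref{basic} and the Strichartz estimates. The term $f'$ is then handled by superposition, so let $f'=0$. It suffices to show that
\[\|w\|_{L^\infty_tL^2_x}+\|w\|_{\mathcal L}\lesssim\|w(t_0)\|_2+\|f\|_{Y^*},\]
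since we can then absorb the last term of \eqref{basic}. If $m\ge3$, this is the endpoint Strichartz estimate, because $\|\cdot\|_Y\lesssim\|\cdot\|_{\mathcal L}$. If $m\le2$, test $f$ against piecewise free waves $\sum1_{I_l}e^{it\Delta}\phi_l$ with frequencies in $|\xi-\xi_0|\ge N/4$. Their $Y$ norm is $O((\sum\|\phi_l\|_2^2)^{1/2})$. So the $2$-variation of $e^{-it\Delta}w$ is $O(\|f\|_{Y^*})$, and the embedding $V^2\subset U^p$ of \cite{HHK} gives the bound.

\emph{Step 4: proof of (ii).} Let $P=1-\varphi(4(D_x-\xi_0)/N)$. Then $A(N,J)\lesssim\|Pu\|_{Y(J)}$. The kernel $k(t,h)=k_{N/4}(h)e^{ih\cdot(\xi(t)-\xi_0)}$ has integral $1$. Hence
\[PG(u)=\int k(t,h)\big(G(u)-G(u^h)\big)\,dh,\]
and \eqref{diff} gives $\|PG(u)\|_{Y^*}\lesssim B(N,J)$. By (i) and \eqref{sub},
\begin{equation}\label{rec}
A(N,J)\lesssim\theta_0\Big(\|Pu(t_0)\|_2+A(N,J)+\sum_{L<N}(L/N)^{1/2}A(L)\Big).
\end{equation}
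By compactness, $\|Pu(t_0)\|_2\le\omega$ for small $\delta$. Since $A(N,J)$ is finite and $\theta_0$ is small, we get $A(N,J)\le\omega$. This closes the induction.

Finally, let $k_0\to\infty$. As $N\to\infty$, the norm $\|Pu(t_0)\|_2$ tends to $0$ uniformly, because $N(t)\le1$. Step 1 and \eqref{rec} then give $\limsup A(N)\le C\theta_0\limsup A(N)$. So this limit is $0$.
\end{proof}

Fix $\theta_0$ small and the corresponding $\delta$. If $\cK(J)\le\delta N$, then \eqref{sub} gives $B(N,J)\lesssim1$, and $B(N,J)\to0$ uniformly as $N\to\infty$.

\subsection{The case \texorpdfstring{$\sum N_k=\infty$}{of infinite K}}
We first flatten the scale function, following the idea of \cite{D2}. For a large integer $L$, let $\tilde N_k$ be the maximum of $\min_{l\in\mathcal I}N_l$ over all sets $\mathcal I$ of $L$ consecutive indices that contain $k$. Then $C^{-L}N_k\le\tilde N_k\le N_k$.

If $\tilde N_{k+1}>\tilde N_k$, the optimal set for $k+1$ starts at $k+1$. Shifting it by one shows that $\tilde N_k=N_k$. The opposite case is symmetric. So $\tilde N_k\sim\tilde N_{k+1}\sim N_k$ whenever $\tilde N_k\ne\tilde N_{k+1}$. Moreover, each set $\{k:\tilde N_k>\tau\}$ is a union of blocks of length at least $L$. Counting its endpoints and integrating over $\tau\in(0,1)$ gives
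\[\sum_{k\le k_0}|\tilde N_{k+1}-\tilde N_k|\lesssim L^{-1}\Sigma+1,\qquad\Sigma:=\sum_{k\le k_0}\tilde N_k .\]

Let $J=J_1\cup\dots\cup J_{k_0}$. Let $N$ be the smallest dyadic number with $\cK(J)\le\delta N$, so that $N\to\infty$ as $k_0\to\infty$. Let $\lambda(t)$ be piecewise linear and equal to $\tilde N_k/R$ at the left end of $J_k$. Then
\[\int_J\lambda^3\lesssim R^{-3}\Sigma,\qquad\int_J(\lambda')^2\lambda^{-3}\lesssim R(L^{-1}\Sigma+1).\]

Apply Lemma \ref{virial} to $v=u_{\le N}$. Its hypotheses hold for large $R$ and $N$, by \eqref{ap}. Compactness and H\"older's inequality give $\int\mathcal G(v)\,dx\gtrsim N(t)^2$. Since $1/\lambda\gtrsim R/N(t)$, interpolation with the Strichartz bounds shows that $\int_{J_k}\int_{\Omega_t}\mathcal G(v)$ is small for large $R$ and $N$, uniformly in $k$ and $L$. Also by compactness, $\|D_{\xi(t)}v\|_2=o(N)$ uniformly in $t$. Lemma \ref{comm} and \eqref{E2} give
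\[\int_J\mathcal R\lesssim NB(N,J)^2+\cK(J)\sup_t\|u_{>N/2}\|_\cH=o(N).\]
Fix $R$ large, and then $L\gg R^2$. Integrating the virial inequality over $J$, we obtain $R^{-1}\Sigma\lesssim R+o(N)$. But $\Sigma\gtrsim C^{-L}\cK(J)\gtrsim C^{-L}\delta N$. This is a contradiction as $k_0\to\infty$.

\subsection{The case \texorpdfstring{$\sum N_k<\infty$}{of finite K}}
Now $N(t)\to0$ and $\xi(t)$ converges. After a Galilean transformation, its limit is $0$. Let $\tau_k$ be the left end of $J_k$. Let $J=[\tau_k,T]$ be long, and let $N$ be the smallest dyadic number with $\cK(\bigcup_{l\ge k}J_l)\le\delta N$. The difference $w=\delta_hu$ solves
\[(i\pt_t+\Delta_x)w=G(u)-G(u^h)+(h\cdot\xi')u^h .\]
The first two terms together are $O(\|w\|_Y)$ in $Y^*$. The last is $O(|h|N)$ in $L^1_tL^2_x$.

Let $P$ be as in Step 4, with $\xi_0=\xi(\tau_k)$. Since $(1-P)w=(1-P)\delta_hu_{\le N}$, this function is $O(|h|N)$ in $L^\infty_tL^2_x$, and also in $Y$ by \eqref{diff}. Apply Lemma \ref{long} (i) to $Pw$ with $t_0=T$, and absorb the term $C\theta_0\|Pw\|_Y$. This gives
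\[\|w(\tau_k)\|_2\lesssim\|Pu(T)\|_2+|h|N .\]
By compactness, the first term on the right tends to $0$ as $T$ tends to the end of the chain. Letting $h\to0$, we get $\|D_{\xi(\tau_k)}u(\tau_k)\|_2\lesssim N$. Hence $\|\nabla_xu(\tau_k)\|_2\to0$ as $k\to\infty$.

Difference quotients and the Lipschitz bound for $G$ propagate this regularity. So $\nabla_xu$ lies in all admissible Strichartz spaces on each $J_k$. The energy
\[\tfrac12\|\nabla_xu\|_{L^2(X)}^2-\tfrac1p\int\mathcal G(u)\,dx\]
is then conserved, by the regularization used for \eqref{nls}, now with a projector in $x$ only. That argument needs $\cE\to0$ in $L^2$. For $m\ge3$, this follows from \eqref{G} and $u\in L^{2(m+2)/(m-2)}_{t,x}L^2_y$. For $m\le2$, it follows from $u\in L^\infty_tH^1_xH^1_y$.

By \eqref{gn}, the energy is comparable to $\|\nabla_xu\|_{L^2(X)}^2$. It therefore vanishes, and $u=0$. This contradicts $\mu_*>0$ and completes the proof of Theorem \ref{rsthm}.\qed

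\section{Proof of Theorem \ref{main}}
For $\mu\le c$, let $\Lambda(\mu)$ now be the supremum of $\|u\|_S^q$ over all solutions of \eqref{nls} with values in $\mathcal A$ and mass at most $\mu$. We shall prove that $\Lambda(c)<\infty$. Suppose not, and let $\mu_*\ge0$ be the supremum of all $\mu$ with $\Lambda(\mu)<\infty$. A \emph{chain} is now a solution with values in $\mathcal A$, together with consecutive intervals of $S$ norm $\eta$, each with a bubble given by Lemma \ref{unit}.

\begin{lemma}\label{count2}
There is $\ell_0$ with the following property. Let $u_\nu$ be chains whose lengths tend to infinity, with $\limsup M(u_\nu)\le\mu_*$. Along a subsequence, for all but at most $\ell_0$ indices $k$, the $k$-th bubbles determine unit frames, and these frames are all equivalent. Their limit has mass $\mu_*>0$ and infinite $S$ norm forward in time. The convergence is strong in $L^2$ along any convergent sequence of translated times taken from a fixed number of the intervals.
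\end{lemma}

\begin{proof}
Group the indices by the kind and the equivalence class $\cC$ of their frames. Define $Z^\cC$ as in Lemma \ref{count}, and let $U^\cC$ be the nonlinear limits on the first $\ell$ intervals, for arbitrary $\ell$.

For Euclidean classes, \eqref{eulin} and \eqref{duh} give $\|U^\cC\|_{L^r}\lesssim\|Z^\cC\|_{\dot H^1}$. By Lemmas \ref{cost} and \ref{bessel}, the total number of indices in these classes is at most
\[(\gamma')^{-r}\sum_\cC\|U^\cC\|_{L^r}^r\lesssim\sum_\cC\|Z^\cC\|_{\dot H^1}^2\lesssim1 .\]
For large classes, the same argument applies with Theorem \ref{rsthm} in place of \eqref{eulin}. This defines $\ell_0$.

For a unit class, $\|U^\cC\|_S\ge\gamma'$ once $\ell$ is large, so the small data theory gives $\|Z^\cC\|_{H^1}\gtrsim1$. By Lemma \ref{bessel}, there are finitely many unit classes, and their masses $\mu^\cC=M(Z^\cC)=M(U^\cC)>0$ have sum at most $\mu_*$. One of them contains infinitely many indices. By Lemma \ref{cost}, its limit has infinite $S$ norm, so $\Lambda(\mu^\cC)=\infty$ and $\mu^\cC=\mu_*$. Thus there is no other unit class. Convergence of the masses gives strong convergence.
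\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $u$ be the limit given by Lemma \ref{count2}. Cut its forward lifespan into intervals $J_1,J_2,\dots$ of $S$ norm $\eta$. Given any sequence $k_\nu>\ell_0+1$, apply the lemma to $u$, starting from $J_{k_\nu-\ell_0-1}$. Among the $\ell_0+1$ intervals just before $J_{k_\nu}$, and among the $\ell_0+1$ just after it, there are bubbles that determine equivalent unit frames. Two facts follow along a subsequence.
\begin{itemize}
\item For any $\tau_\nu\in J_{k_\nu}$, suitable translates of $u(\tau_\nu)$ converge in $L^2$.
\item The total length of $J_{k_\nu+1},\dots,J_{k_\nu+\ell_0+1}$ is bounded below, since one of them contains a bubble with bounded $N$.
\end{itemize}
The sequence $k_\nu$ was arbitrary. Hence, after a time translation, $u$ exists for all $t\ge0$, and
\[\sup_{t\ge0}\|u\|_{L^r([t,t+1]\times X)}<\infty\]
by Lemma \ref{unit}. Moreover, for every $\ve>0$ there are $R$ and a piecewise constant $x(t)$ such that the mass of $u(t)$ in $|x-x(t)|>R$ is at most $\ve$. In particular, $\|u(t)\|_{\alpha+2}\gtrsim1$. By interpolation between $L^2$ and $L^r$, the integrals
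\[\int_t^{t+1}\int_{|x-x(\tau)|>R}|u|^{\alpha+2}\]
tend to $0$ with $\ve$, uniformly in $t$. Apply Lemma \ref{virial} with the constant $\lambda=1/R$, where $\ve$ is small and $R$ is large. We get $\mathcal V(T)-\mathcal V(0)\gtrsim T/R$ for all integers $T\geq 1$. But $\mathcal V$ is bounded. This contradiction proves that $\Lambda(c)<\infty$.

Now let $u_0$ be as in the theorem. By the definition of $E_c$, $K(u_0)\ne0$. If $K(u_0)>0$, put $b=E(u_0)$. Then $H(u_0)<b<E_c$, so $u_0\in\mathcal A$. The solution has finite $S$ norm, and is therefore global and scatters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Since $K(u(t))$ cannot vanish, it stays negative. By \eqref{Ec}, $H(u(t))\ge E_c$. Hence
\[K(u(t))=\tfrac{2m}{d-2}\big(E(u_0)-H(u(t))\big)\le-\tfrac{2m}{d-2}\big(E_c-E(u_0)\big)<0 .\]
For a scattering solution, dispersion in $x$ gives $\|u(t)\|_{\alpha+2}\to0$, and so $\liminf K(u(t))\ge0$. Thus $u$ does not scatter. If $|x|u_0\in L^2$, the identity $\frac{d^2}{dt^2}\|xu\|_2^2=8K(u)$ forces blow-up in finite time in both directions.
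\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Take an almost minimizer of \eqref{Ec} and replace it by its modulus. One of the diffeomorphisms in the proof of Lemma \ref{GN} makes $K$ strictly negative. After lowering the amplitude and approximating, we obtain a real $\phi\in C_c^\infty(X)$ with
\[M(\phi)\le c,\qquad H(\phi)<E_c+\ve,\qquad a<P<(1+\ve)a,\]
where $a=\|\nabla_x\phi\|_2^2$ and $P=\frac md\|\phi\|_{\alpha+2}^{\alpha+2}$. Let $\beta=\frac{2m}{d-2}\ge2$ and $\phi^\lambda=\lambda^{m/2}\phi(\lambda x,y)$, with $\lambda\ge1$. Then $K(\phi^\lambda)<0$ and
\[E(\phi^\lambda)=\tfrac12\|\nabla_y\phi\|_2^2+\tfrac12\lambda^2a-\tfrac1\beta\lambda^\beta P .\]
If $n=2$, then $\beta=2$, and $E(\phi^\lambda)<E_c$ for large $\lambda$. If $n=1$, then $\beta>2$, and $a\sim1$ by \eqref{sob}. In this case $E(\phi^\lambda)<E_c$ for some $\lambda=1+O(\sqrt\ve)$. Since $E_c\le E_{M(\phi)}$, the solution with datum $\phi^\lambda$ blows up by (ii). By Galilean invariance, so does the one with datum $u_0=e^{i\xi\cdot x}\phi^\lambda$. Choose $\xi$ so that $K(u_0)=\ve$. Then
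\[E(u_0)=\tfrac12\|\nabla_y\phi\|_2^2+\big(\tfrac12-\tfrac1\beta\big)\lambda^\beta P+\tfrac\ve2\le E_c+O(\sqrt\ve).\]
Since $\ve$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
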